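\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\j}{\mathrm{j}}
\newcommand{\trans}{\mathrm{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CRB}{\mathbf{CRB}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The Cram\'er--Rao Bound of Multi-Dimensional Harmonic Retrieval Cannot Be Approached in Polynomial Time Unless NP\,=\,RP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
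\maketitle

\begin{abstract}
ESPRIT-type algorithms with spatial smoothing serve as inexpensive substitutes for maximum likelihood (ML) estimation when sources are coherent or snapshots are few. For one source, they lose only a constant factor against the Cram\'er--Rao bound (CRB). We ask whether any low-complexity estimator can stay close to the CRB for an arbitrary number of sources, and show that the answer depends on the number $R$ of dimensions. For $R=1$, smoothed ESPRIT followed by one Gauss--Newton step is asymptotically efficient whenever the CRB is finite. For every $R\ge2$, we construct scenes on a uniform array of $M$ sensors that contain at most $M^{1/2+\epsilon}$ sources of comparable power, separated by essentially the Rayleigh limit. These scenes are identifiable among all on-grid and off-grid scenes, and with two snapshots the ML estimator attains the CRB from a signal-to-noise ratio (SNR) of $O(\log M)$ dB. Nevertheless, unless NP\,=\,RP, no polynomial-time estimator locates their sources to within half a resolution cell, at any SNR or even without noise. The same holds for a single snapshot, where the ML threshold is at most $O(M^\epsilon)$ dB. For square arrays, the exponent $1/2$ in the number of sources cannot be lowered.
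\end{abstract}

\begin{IEEEkeywords}
Harmonic retrieval, Cram\'er--Rao bound, spatial smoothing, ESPRIT, statistical-computational gap.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{E}{stimating} the frequencies of $R$-dimensional ($R$-D) exponentials from noisy samples on a uniform grid is the common core of direction finding with planar arrays, MIMO radar, and channel sounding. The benchmark for this task is the Cram\'er--Rao bound (CRB) \cite{stoica}, which the maximum likelihood (ML) estimator reaches at a high signal-to-noise ratio (SNR). Since ML requires a joint nonconvex search over all frequencies, it is usually replaced by algebraic methods such as ESPRIT \cite{roy} and $R$-D Unitary ESPRIT \cite{haardt}. For coherent sources or few snapshots, these are combined with spatial smoothing \cite{shan} and forward-backward averaging (FBA) \cite{pillai}.

Much work has gone into measuring the accuracy lost by this replacement. Building on \cite{vaccaro}, Steinwandt, Roemer, Haardt, and Del Galdo \cite{steinwandt} derived the first-order mean square error (MSE) of four spatially smoothed $R$-D ESPRIT-type algorithms, two of which exploit strictly non-circular sources. For a single source they optimized the number of subarrays and found that the efficiency for $R=1$ tends to $8/9$. For several sources the efficiency was left undetermined. Optimal error scalings have since been proved in particular regimes. In one dimension, this was done for ESPRIT with separated sources \cite{ding} and with clustered sources \cite{huang}. In $R$ dimensions, Gradient-MUSIC is minimax optimal when the separation exceeds a sufficiently large multiple of the Rayleigh limit \cite{fannjiang}, and minimax rates for clusters on a grid are given in \cite{diab}.

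A second line of research concerns noise-free data. Algebraic methods recover every configuration of $d$ sources if each side of the array has at least $2d$ sensors, cf.~\cite{hua,kunis}. They recover almost every configuration with up to roughly $M/2^R$ sources, where $M$ is the total number of sensors \cite{jiang}. None of these results decides whether some fast algorithm is accurate on all the scenes on which ML is accurate. The known hardness results for sparse approximation \cite{natarajan} and tensor rank \cite{hastad} do not decide it either, because they use a freely designed dictionary or atoms with a growing number of parameters. Nor would it be enough to show that the likelihood is hard to maximize on adversarial inputs. An estimator only has to handle data generated by the model, and it need not maximize anything.

In this paper, we prove that no such algorithm exists for any $R\ge2$, unless NP\,=\,RP. We exhibit identifiable and well-conditioned scenes on which ML attains the CRB, whereas every polynomial-time estimator fails to resolve the sources on infinitely many of them. Consequently, no choice of subarrays, weighting, or iterative refinement can extend the constant efficiency found in \cite{steinwandt} to arbitrary $R$-D scenes. The one-dimensional problem has no such obstruction. To our knowledge, this is the first statistical-computational gap for harmonic retrieval on a uniform array of fixed dimension.

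The scenes consist of lines of sources in the frequency plane. Each line can be switched between two states without changing the data, and the states with the fewest sources encode the solution of a Boolean formula. This resembles the Gale--Berlekamp switching game, whose hardness was shown in \cite{roth}. We borrow a blow-up with pseudorandom sign blocks from \cite{ailon,roth}, and we use the hardness of unique satisfiability \cite{valiant}. The main difficulty is to exclude, in a way that is stable under noise, all competing scenes with arbitrary real frequencies. We do so with a rank certificate that depends on the first \emph{unobserved} Fourier coefficients of the competitor. Its one-dimensional ingredient is a quantitative form of the linear complexity jump of Massey \cite{massey}, and the use of unknown syndromes is in the spirit of \cite{feng}.

Section~\ref{sec:model} fixes the data model, and Section~\ref{sec:smooth} describes two cases that spatial smoothing solves. The main result is stated in Section~\ref{sec:main} and derived from an explicit construction in Section~\ref{sec:constr}. Section~\ref{sec:concl} concludes, and the longer proofs are collected in the appendices.

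\textit{Notation:} Bold letters denote vectors and matrices, and $^\trans$ and $^+$ denote the transpose and the pseudo-inverse. The unit circle is $\TT$, and $\j$ is the imaginary unit. For a finite set $S\subset\TT$, we put $Q_S(t)=\prod_{s\in S}(t-s)$. A \emph{measure on} a finite set $Z$ assigns a complex weight $\omega(z)$, possibly zero, to each $z\in Z$. A \emph{Lagrange polynomial} of a finite set equals one at one of its points and zero at the others.

\section{Data Model}\label{sec:model}
We first describe the measurements, then the scenes that are statistically easy, and finally the estimators under consideration.

\subsection{Measurements}
A uniform $M_1\times\cdots\times M_R$ array with $M=\prod_rM_r$ sensors records $N$ snapshots
\begin{equation}\label{model}
x_{\bm m}(n)=\sum_{i=1}^d s_i(n)\,\e^{\j\bm m^\trans\bm\mu_i}+\text{noise},\qquad n=1,\dots,N.
\end{equation}
The index $m_r$ runs in unit steps from $-(M_r-1)/2$ to $(M_r-1)/2$. The noise is white, circular, and Gaussian with variance $\sigma^2$, and the number $d$ of sources is known.

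A \emph{scene} $\bm\theta$ is the real vector that contains $d$ distinct frequency vectors $\bm\mu_i$ and the real and imaginary parts of $d$ nonzero symbol vectors $\bm s_i\in\mathbb C^N$. Stacking real and imaginary parts, we write \eqref{model} as $\bm x=\bm x_0(\bm\theta)+\bm n$. If the Jacobian $\bm J$ of $\bm x_0$ at $\bm\theta$ has full column rank, the deterministic CRB is
\begin{equation}
\CRB=\tfrac{\sigma^2}{2}(\bm J^\trans\bm J)^{-1}.
\end{equation}
Errors are measured modulo $2\pi$ in the frequencies and after the best relabeling of the sources. The resulting Euclidean distance is denoted by $\dist(\bm\theta',\bm\theta)$. The \emph{efficiency} of an estimator is the sum of the CRBs of the $Rd$ frequencies divided by the sum of their MSEs.

\subsection{Regular Scenes}
Let $\Theta_d$ be the compact set of all parameter vectors with $d$ sources, arbitrary frequencies, and $|s_i(n)|\le M$. Coinciding frequencies and zero symbols are allowed in $\Theta_d$. The ML estimator is a minimizer of $\|\bm x-\bm x_0(\bm\theta')\|_2$ over $\Theta_d$. Thus, it knows nothing about grids or separation.

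\begin{defn}
Let $\kappa\ge1$. A scene $\bm\theta$ with $|s_i(n)|\le2$ is \emph{$\kappa$-regular} if no other scene with at most $d$ sources, whatever its symbols, has the same noise-free data, and if
\begin{equation}\label{regular}
\dist(\bm\theta',\bm\theta)\le\kappa\,\|\bm x_0(\bm\theta')-\bm x_0(\bm\theta)\|_2\qquad\text{for all }\bm\theta'\in\Theta_d.
\end{equation}
\end{defn}

Condition \eqref{regular} is global. It therefore controls the threshold of the ML estimator as well as the CRB.

\begin{lem}\label{lem:ml}
Let $M\ge3$. For a $\kappa$-regular scene, $\|\CRB\|_2\le\kappa^2\sigma^2/2$. Moreover, for all $\sigma>0$, the MSE of the ML estimate of the $k$-th parameter satisfies
\[
\Big|\sqrt{\mathrm{MSE}_k/\CRB_{kk}}-1\Big|\le(\kappa M)^{C}\sigma,
\]
where $C$ depends only on $R$ and $N$.
\end{lem}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:ml}.
\end{IEEEproof}

\subsection{Polynomial-Time Estimators}
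Throughout, $R$ and $N$ are fixed. A \emph{noise level} is a rational number $\sigma(M)\ge0$ that can be computed in time polynomial in $M$. Exponentially small noise and zero noise are included. A \emph{polynomial-time estimator} is a possibly randomized algorithm that receives the array size, $d$, and $\sigma$, and stops after a number of bit operations polynomial in $M$. It may request any entry of $\bm x$ to within $2^{-p}$ at cost $p$, and it has to work with any valid answer.

We use the theorem of Valiant and Vazirani \cite{valiant} in the following form. Suppose that a randomized polynomial-time algorithm finds, with probability bounded away from zero, the satisfying assignment of every formula in conjunctive normal form (CNF) that has exactly one. Then NP\,=\,RP, i.e., every problem in NP has a randomized polynomial-time algorithm.

\section{Cases Solved by Spatial Smoothing}\label{sec:smooth}
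Spatial smoothing with $L_r$ subarrays in the $r$-th mode arranges the noise-free data as the product of a subarray steering matrix and a smoothed symbol matrix. ESPRIT returns the exact frequencies under two conditions \cite{haardt,steinwandt}. The smoothed symbol matrix must have rank $d$, and the steering matrix must have rank $d$ even after the subarray is shortened by one sensor in any one mode.

\subsection{Few Sources}
Any $d$ distinct points have Lagrange polynomials of degree at most $d-1$ in each variable. Hence, both conditions hold with $L_r=d$ whenever $M_r\ge2d$ for all $r$. On a square array, this well-known argument covers every scene with
\begin{equation}\label{few}
d\le\tfrac12M^{1/2}.
\end{equation}

\subsection{One Dimension}
For $R=1$, no condition beyond a finite CRB is needed. We record this elementary fact for comparison with the main result.

\begin{thm}\label{thm:1d}
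Let $R=1$ and let $\bm J$ have full column rank. Then ESPRIT with FBA and $L=M-d$ subarrays is exact on noise-free data. If it is followed by a least squares fit of the symbols and one Gauss--Newton step, the error is $\bm J^+\bm n+O(\|\bm n\|_2^2)$ as $\bm n\to\bm0$. In particular, the first-order MSE equals the CRB.
\end{thm}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:1d}.
\end{IEEEproof}

\section{Performance Limit of $R$-D Polynomial-Time Estimators}\label{sec:main}
We now state the main result.

\begin{thm}\label{thm:main}
Fix $R\ge2$, $N\ge1$, and $\epsilon>0$. There is a family $\cH$ of scenes, on arrays of growing size with $M_1=M_2=G-1$ and $M_r=3$ for $r>2$, that has the following properties.
\begin{enumerate}
\item[(i)] Each scene has $d\le M^{1/2+\epsilon}$ sources. They lie at distinct points of the grid $\frac{2\pi}{G}\mathbb Z^R$, and their symbols belong to $\{0,\pm1,\pm\j,\pm1\pm\j\}$.
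\item[(ii)] Each scene is $\kappa$-regular, where
\[
\kappa=\begin{cases}M^{C}&\text{if }N\ge2,\\ \exp(M^\epsilon)&\text{if }N=1,\end{cases}
\]
and $C$ depends only on $R$ and $N$.
\item[(iii)] Assume $\mathrm{NP}\ne\mathrm{RP}$. For every noise level $\sigma(M)\ge0$ and every polynomial-time estimator, there are infinitely many scenes in $\cH$ on which, with probability above $1/2$, some frequency error is at least $\pi/G$.
\end{enumerate}
\end{thm}

The proof occupies Section~\ref{sec:constr}. The grid spacing $2\pi/(M_1+1)$ is essentially the Rayleigh limit $2\pi/M_1$. In terms of efficiency, the theorem reads as follows.

\begin{cor}\label{cor:eff}
Let $\gamma=(\kappa M)^{C_0}$ with a sufficiently large constant $C_0$, and let $0<\sigma(M)\le1/\gamma$ be a noise level. The ML estimator has efficiency $1+O(1/M)$ uniformly on $\cH$. Unless $\mathrm{NP}=\mathrm{RP}$, every polynomial-time estimator has efficiency at most $\gamma\sigma^2$ on infinitely many scenes of $\cH$.
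\end{cor}
\begin{IEEEproof}
The first claim follows from (ii) and Lemma~\ref{lem:ml}. On the scenes given by (iii), the frequency MSEs sum to at least $\pi^2/(2G^2)$, while the CRBs sum to at most $Rd\kappa^2\sigma^2/2$.
\end{IEEEproof}

For $N\ge2$, the gap thus opens at an SNR of $O(\log M)$ dB, and it then grows in proportion to the SNR. The corollary applies to the four algorithms analyzed in \cite{steinwandt}. It continues to apply if all subarray sizes are tried and each result is refined by polynomially many iterations.

By Theorem~\ref{thm:1d}, the obstruction first appears at $R=2$. By \eqref{few}, the exponent $1/2$ in (i) cannot be lowered for square arrays. In view of \cite{fannjiang}, the separation in (i) cannot be replaced by an arbitrarily large multiple of the Rayleigh limit.

\section{Construction of the Hard Scenes}\label{sec:constr}
We encode a formula in a bilinear Boolean function, realize this function as a number of sources, and then show that off-grid scenes gain nothing.

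\subsection{Templates}
A \emph{template} consists of a matrix $\bm W=(w_{ik})\in\{0,\pm1\}^{K_1\times K_2}$ and integers $\beta_1,\dots,\beta_{K_2}$. We require that $K_1$, $K_2$, all $\beta_k$, and all the numbers $\alpha_i=|\{k:w_{ik}=1\}|$ be even. Let $K=\max\{K_1,K_2\}$. Let $\Delta\ge2$ bound all $|\beta_k|$ and the number of nonzero entries in each row and column of $\bm W$. The \emph{cost} of $\bm b=(\bm p,\bm q)\in\{0,1\}^{K_1}\times\{0,1\}^{K_2}$ is
\begin{equation}
\Phi(\bm b)=\sum_{k}q_k\Big(\beta_k+\sum_iw_{ik}p_i\Big).
\end{equation}

\begin{lem}\label{lem:template}
From a CNF formula $F$, one can compute in polynomial time a template and an integer $\tau$ such that $\min\Phi\le\tau$ if and only if $F$ is satisfiable. If $F$ has exactly one satisfying assignment, then $\Phi$ has a unique minimizer, its cost is $\tau$, and the assignment is a known subvector of $\bm p$. The template can be chosen either \emph{sparse}, with $\Delta=84$, or \emph{dense}, with no zero entry in $\bm W$.
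\end{lem}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:template}.
\end{IEEEproof}

\subsection{Lines with Two States}
Let $G=2P\ge(K\Delta)^3$ be a multiple of $K_1K_2$, and let $\GG$ be the set of $G$-th roots of unity. We represent a 2-D frequency by $z=(u,v)=(\e^{\j\mu^{(1)}},\e^{\j\mu^{(2)}})\in\TT^2$. The \emph{observed coefficients} of a measure $\omega$ are
\[
\sum_z\omega(z)u^{m_1}v^{m_2},\qquad|m_1|,|m_2|\le P-1.
\]
Two measures \emph{$\delta$-match} if their observed coefficients differ by at most $\delta$.

Let $\cV=\{v_i\}$ and $\cU=\{u_k\}$ be the sets of $K_1$-th and $K_2$-th roots of unity. We use the $K_1$ \emph{horizontal lines} $v=v_i$ and the $K_2$ \emph{vertical lines} $u=u_k$. The crossing $(u_k,v_i)$ is called a \emph{link} if $w_{ik}\ne0$ and a \emph{guard} if $w_{ik}=0$. A point of a line $\ell$ is identified with its running coordinate $t$, which is $u$ on horizontal lines and $v$ on vertical lines. Let $\cC_\ell\subset\GG$ be the set of crossings on $\ell$, and let $\Gamma_\ell\subseteq\cC_\ell$ be the set of guards on $\ell$.

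We split the remaining grid points of each line into two classes.
\begin{itemize}
\item The points of $\GG\setminus\cC_\ell$ are assigned alternately, in cyclic order, to $A_\ell^0$ and $A_\ell^1$. Then at most $\Delta/2$ of them are reassigned, so that $|A_\ell^1|-|A_\ell^0|$ equals $\alpha_i$ on the $i$-th horizontal line and $\beta_k$ on the $k$-th vertical line.
\item On a horizontal line, $E_\ell^0$ contains all its links and $E_\ell^1$ is empty. On a vertical line, $E_\ell^1$ contains the links with $w_{ik}=1$ and $E_\ell^0$ those with $w_{ik}=-1$.
\end{itemize}
With $S_\ell^b=A_\ell^b\cup E_\ell^b$, the sets $S_\ell^0$, $S_\ell^1$, and $\Gamma_\ell$ partition $\GG$. The two \emph{states} of $\ell$ are the measures
\begin{equation}
\rho_\ell^0(t)=-t^P\ \text{ on }S_\ell^0,\qquad\rho_\ell^1(t)=t^P\ \text{ on }S_\ell^1\cup\Gamma_\ell.
\end{equation}
All these weights are $\pm1$. The difference $\rho_\ell^1-\rho_\ell^0$ has weight $t^P$ at every $t\in\GG$, and $\sum_{t\in\GG}t^{P+m}=0$ for $|m|<P$. Hence, the two states have the same observed coefficients.

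Given $\bm b=(\bm p,\bm q)$, we put the $i$-th horizontal line in state $p_i$ and the $k$-th vertical line in state $q_k$, and we write $b_\ell$ for the state of $\ell$. Define three real measures
\begin{equation}
\xi_1^{\bm b}=\sum_{\ell\text{ horizontal}}\rho_\ell^{b_\ell},\qquad
\xi_2^{\bm b}=\sum_{\ell\text{ vertical}}\rho_\ell^{b_\ell},\qquad
\xi_3^{\bm b}=\text{unit weight on every guard}.
\end{equation}
Let $Z(\bm b)$ be the union of their supports. The scene $\bm\theta(\bm b)$ has one source at each $z\in Z(\bm b)$, with $\mu^{(r)}=0$ for $r>2$ and with symbols
\begin{equation}\label{symbols}
s_z(1)=\xi_1^{\bm b}(z)+\j\,\xi_2^{\bm b}(z),\qquad s_z(2)=\xi_3^{\bm b}(z),\qquad s_z(n)=s_z(1)\ \text{ for }n>2.
\end{equation}
A dense template has no guards, so that one snapshot suffices in this case.

The noise-free data of $\bm\theta(\bm b)$ do not depend on $\bm b$, but the number $d(\bm b)=|Z(\bm b)|$ of sources does. A crossing is empty exactly when $p_i=1$ and $(w_{ik},q_k)$ is $(1,0)$ or $(-1,1)$. The number of empty crossings is therefore $\sum_i\alpha_ip_i-\sum_{i,k}w_{ik}p_iq_k$, which gives
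\begin{equation}\label{count}
d(\bm b)=d_0+\Phi(\bm b),\qquad d_0=K_1K_2+\sum_\ell|A_\ell^0|.
\end{equation}

\subsection{Stability Against Off-Grid Scenes}
The following theorem is the core of the paper. The set $Z$ in it is an arbitrary subset of the torus.

\begin{thm}\label{thm:core}
There are absolute constants $C_1$ and $G_0$ for which the following holds. Let $G\ge G_0$, $\kappa_0=G^{C_1\Delta^2}$, and $d^\star=\min_{\bm b}d(\bm b)$. Let $Z\subset\TT^2$ have at most $d^\star$ points, and let $\eta_1,\eta_2,\eta_3$ be measures on $Z$ that $\delta$-match $\xi_1^{\bm b},\xi_2^{\bm b},\xi_3^{\bm b}$. Assume either that $\delta=0$, or that $\delta\le1/\kappa_0$ and all measures on $Z$ in this statement have weights of modulus at most $G^5$.
\begin{enumerate}
\item[(a)] Then $|Z|=d^\star$.
\item[(b)] If $d(\bm b)$ has a unique minimizer $\bm b^\star$, there is a bijection $\psi:Z(\bm b^\star)\to Z$ with $|\psi(z)-z|\le\kappa_0\delta$. Moreover, if a measure $\omega$ on $Z$ $\delta$-matches a measure $\xi$ on $Z(\bm b^\star)$, then $|\omega(\psi(z))-\xi(z)|\le\kappa_0\delta$ for all $z\in Z(\bm b^\star)$.
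\end{enumerate}
\end{thm}
\begin{IEEEproof}
Deferred to Appendix~\ref{app:core}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a formula $F$ with exactly one satisfying assignment, take the template of Lemma~\ref{lem:template}, sparse if $N\ge2$ and dense if $N=1$. Let $G$ be the smallest multiple of $K_1K_2$ above $\max\{G_1,(K\Delta)^a\}$, where the integers $a\ge3$ and $G_1\ge G_0$ are sufficiently large in terms of $R$, $N$, and $\epsilon$. Then $G$ is polynomial in the length of $F$. Let $\cH$ consist of the resulting scenes $\bm\theta=\bm\theta(\bm b^\star)$.

\emph{Property (i).} This follows from \eqref{symbols} and $d\le2KG\le2G^{1+1/a}$.

\emph{Property (ii).} Let $\bm\theta'\in\Theta_d$ and $\delta=\|\bm x_0(\bm\theta')-\bm x_0(\bm\theta)\|_2$. Let $Z$ be the set of positions of the sources of $\bm\theta'$ in the first two modes. Define $\eta_1,\eta_2,\eta_3$ by the weights $\mathrm{Re}\,s'(1)$, $\mathrm{Im}\,s'(1)$, and $\mathrm{Re}\,s'(2)$, added over coinciding positions, with $\eta_3=0$ if $N=1$. These weights are at most $dM\le G^5$.

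Consider the slice $m_3=\dots=m_R=0$ of the data. The coefficient of the real part of a measure at $\bm m$ is the mean of its coefficient at $\bm m$ and the conjugate of its coefficient at $-\bm m$, and the imaginary part is treated likewise. Hence, each $\eta_\nu$ $\delta$-matches $\xi_\nu^{\bm b^\star}$.

If $\delta\le1/\kappa_0$, Theorem~\ref{thm:core}(b) pairs the sources of the two scenes and bounds the errors in the first two modes. Its last assertion, applied to each snapshot and each slice, gives
\[
\big|s'(n)\,\e^{\j\sum_{r>2}m_r\mu'^{(r)}}-s(n)\big|\le\kappa_0\delta,\qquad m_r\in\{0,\pm1\},
\]
for each pair of sources. The central slice bounds the symbol errors. Since every true source has a symbol of modulus at least one, the other slices bound the remaining frequency errors by $O(\kappa_0\delta)$. If $\delta>1/\kappa_0$, we use that $\Theta_d$ has diameter $G^{O(1)}$.

Thus, \eqref{regular} holds with the constant $G^{O(\Delta^2)}$. This is $M^{O(1)}$ for sparse templates. For dense templates it is at most $\exp(M^\epsilon)$, because $\Delta\le G^{1/a}$. The case $\delta=0$ of Theorem~\ref{thm:core} gives identifiability without any bound on the symbols.

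\emph{Property (iii).} Suppose that an estimator has all errors below $\pi/G$ with probability at least $1/2$ on all but finitely many scenes of $\cH$. Given $F$, we know $d=d_0+\tau$ from \eqref{count}. We also know the noise-free data of $\bm\theta(\bm b^\star)$, since they equal those of $\bm\theta(\bm0)$. We can therefore simulate the noisy data to polynomially many digits, up to an exponentially small failure probability, and run the estimator.

When the estimator succeeds, rounding its output to the grid yields $Z(\bm b^\star)$. The state $p_i$ equals one exactly when $Z(\bm b^\star)$ contains the set $A_\ell^1$ of the $i$-th horizontal line. This reveals the satisfying assignment. The exceptional scenes arise only from formulas of bounded size, which are solved by enumeration. By \cite{valiant}, NP\,=\,RP. \hfill$\square$

\subsection{Further Consequences}
\emph{Non-circular sources.} For $N\ge3$, we may transmit $\xi_1^{\bm b},\xi_2^{\bm b},\xi_3^{\bm b}$ in three separate snapshots instead of using \eqref{symbols}. All symbols are then real, and the proof is the same. Hence, prior knowledge of strict non-circularity does not remove the gap.

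\emph{Perturbed scenes.} The gap does not rely on exact collinearity. Let $\sigma$ be as in Corollary~\ref{cor:eff}, and replace each $\bm\theta\in\cH$ by any scene within distance $\sigma M^{-C'}$. For a large constant $C'$, the noise-free data move by at most $\sigma/10$. By Pinsker's inequality, the distribution of the data then changes by less than $1/10$ in total variation. Thus, (iii) persists with $\pi/(2G)$ in place of $\pi/G$.

\emph{Average-case hardness.} If $f$ is an injective one-way function, draw $y$ at random and let $F$ express the equation $f(\cdot)=f(y)$. The corresponding scene can be sampled in polynomial time. An estimator that resolves it with non-negligible probability inverts $f$.

\section{Conclusion}\label{sec:concl}
In one dimension, spatial smoothing gives algebraic access to every scene with a finite CRB. We have shown that in two or more dimensions no polynomial-time method can do the same, unless NP\,=\,RP. The failure occurs for sources of comparable power at essentially the Rayleigh spacing, on scenes for which ML is efficient, and it persists at every SNR.

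The result concerns specially constructed scenes and does not contradict the good behavior of ESPRIT-type algorithms for a few sources or for randomly placed ones. Its exponents are large and have not been optimized. For a single snapshot, we have bounded the ML threshold only by $O(M^\epsilon)$ dB. Whether the gap already opens at $O(\log M)$ dB in that case remains open.

\appendices
\section{Proof of Lemma~\ref{lem:ml}}\label{app:ml}
Letting $\bm\theta'\to\bm\theta$ in \eqref{regular} shows that $\bm J$ has full column rank and that $\|\bm J^+\|_2\le\kappa$. This proves the first claim and gives $d\le M$. The first and second derivatives of $\bm x_0$ are therefore bounded by $M^{O(1)}$ on $\Theta_d$.

Let $\hat{\bm\theta}$ be the ML estimate and $\bm e$ its error. Its residual is at most $\|\bm n\|_2$, so \eqref{regular} gives $\|\bm e\|_2\le2\kappa\|\bm n\|_2$. If $2\kappa\|\bm n\|_2<1$, then $\hat{\bm\theta}$ is an interior point, and
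\[
\bm J(\hat{\bm\theta})^\trans\big(\bm x_0(\hat{\bm\theta})-\bm x_0(\bm\theta)-\bm n\big)=\bm0.
\]
A Taylor expansion bounds $\|\bm J^\trans\bm J\bm e-\bm J^\trans\bm n\|_2$ by $M^{O(1)}\|\bm e\|_2(\|\bm e\|_2+\|\bm n\|_2)$. Hence,
\begin{equation}\label{mlexp}
\|\bm e-\bm J^+\bm n\|_2\le(\kappa M)^{O(1)}\|\bm n\|_2^2.
\end{equation}
If $2\kappa\|\bm n\|_2\ge1$, the left side is at most $3\kappa\|\bm n\|_2\le6\kappa^2\|\bm n\|_2^2$, so \eqref{mlexp} holds for all $\bm n$.

The vector $\bm J^+\bm n$ has covariance $\CRB$. Furthermore, $\mathbb E\|\bm n\|_2^4\le M^{O(1)}\sigma^4$ and $\CRB_{kk}\ge\sigma^2/(2\|\bm J\|_2^2)$. The triangle inequality in $L^2$ completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:1d}}\label{app:1d}
Since $\bm J$ has full column rank, the steering vectors are independent and do not span their derivatives. Thus, $d<M$. Let $\bm r_i\in\mathbb R^{2N}$ stack the real and imaginary parts of $\bm s_i$, and consider the system
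\begin{equation}\label{tangent}
\sum_i(\bm a_i+\j m\,\tau_i\bm r_i)\,\e^{\j m\mu_i}=\bm0\qquad\text{for all sensor indices }m
\end{equation}
in the unknowns $\bm a_i\in\mathbb C^{2N}$ and $\tau_i\in\mathbb C$. Conjugating \eqref{tangent} and replacing $m$ by $-m$ shows that its solution space is closed under conjugation. A real solution is a null vector of $\bm J$. Hence, \eqref{tangent} has only the zero solution.

Up to invertible factors, the $i$-th row of the smoothed symbol matrix with FBA lists the vectors $\e^{\j m\mu_i}\bm r_i^\trans$ for the first $M-d$ indices $m$. Suppose that a combination of these rows with coefficients $c_i$, not all zero, vanishes. Put $z_i=\e^{\j\mu_i}$, $Q(t)=\prod_i(t-z_i)=\sum_{l=0}^dg_lt^l$, and
\[
\tau_i=\frac{c_i}{z_iQ'(z_i)},\qquad\bm y_m=\sum_im\,\tau_i\bm r_i\e^{\j m\mu_i}.
\]
For the first $M-d$ indices $m$, we get $\sum_lg_l\bm y_{m+l}=\sum_ic_i\bm r_i\e^{\j m\mu_i}=\bm0$. Every solution of this recurrence is a combination of the sequences $\e^{\j m\mu_i}$. This yields a nonzero solution of \eqref{tangent}, a contradiction.

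The smoothed symbol matrix thus has rank $d$. The subarrays have $d+1$ sensors, so the second rank condition holds as well, and ESPRIT is exact. Its eigenvalues $z_i$ are simple. Therefore, the frequency estimates and the fitted symbols are smooth in the data near $\bm n=\bm0$, and they form an estimate $\bm\theta_1=\bm\theta+O(\|\bm n\|_2)$. The Gauss--Newton step gives
\[
\bm\theta_1+\bm J(\bm\theta_1)^+\big(\bm x-\bm x_0(\bm\theta_1)\big)=\bm\theta+\bm J^+\bm n+O(\|\bm n\|_2^2),
\]
as claimed. \hfill$\square$

\section{Proof of Lemma~\ref{lem:template}}\label{app:template}
Introduce a variable for each gate of a fan-in two circuit for $F$. Then replace the occurrences of each variable by copies that are joined by a cycle of implications, as in \cite{tovey}. Both steps preserve the number of satisfying assignments. We obtain a formula with $n_1$ variables $p_i$ and $n_c$ clauses, in which each clause has at most three variables and each variable occurs in at most three clauses.

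For each clause and each of its at most seven satisfying local assignments, introduce a variable $q_k$, and let $n_2$ be the number of these variables. Let $h_k(\bm p)$ be the Hamming distance between that local assignment and the corresponding entries of $\bm p$. It is an affine function of $\bm p$. Put
\[
\Phi_0(\bm p,\bm q)=\sum_kq_k\big(h_k(\bm p)-\tfrac12\big)=\sum_kq_k\Big(\beta_k^0+\sum_iw_{ik}^0p_i\Big),
\]
where $w_{ik}^0\in\{0,\pm1\}$ and $\beta_k^0\in\{-\frac12,\frac12,\frac32,\frac52\}$. For fixed $\bm p$, the best $\bm q$ is unique, and its cost is $-\frac12$ times the number of satisfied clauses. All values of $\Phi_0$ at Boolean points are multiples of $\frac12$.

Now replace every variable by $c$ copies, and give each copy of $q_k$ the coefficient $c\beta_k^0$. Replace every nonzero entry $w_{ik}^0$ by a constant $c\times c$ block with that value, and every zero entry by a block $\bm B$.
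\begin{itemize}
\item For the sparse template, take $c=4$ and $\bm B=\bm0$. Then $\Delta=84$ is admissible.
\item For the dense template, let $c$ be the smallest power of two above $8(n_1n_2)^2$. Let $\bm B$ be the Kronecker product of a Hadamard matrix of order $c/2$ with $\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$.
\end{itemize}
In both cases the parity conditions hold, $\bm B$ has zero row and column sums, and $\|\bm B\|_2\le\sqrt{2c}$. We set $\tau=-c^2n_c/2$.

Let $\bm p_i,\bm q_k\in\{0,1\}^c$ be the vectors of copies, with averages $\bar p_i,\bar q_k$. Then
\[
\Phi=c^2\Phi_0(\bar{\bm p},\bar{\bm q})+E,\qquad E=\sum_{w_{ik}^0=0}\bm p_i^\trans\bm B\bm q_k.
\]
If all copies of each variable agree, then $E=0$. A satisfying assignment therefore gives the cost $\tau$.

Let $\varrho\in[0,1]$ be the maximum-norm distance from $(\bar{\bm p},\bar{\bm q})$ to a fixed Boolean minimizer of $\Phi_0$. After subtracting its average, $\bm p_i$ has squared norm $c\bar p_i(1-\bar p_i)\le c\varrho$, and the same holds for $\bm q_k$. Hence, $|E|\le n_1n_2\sqrt{2c}\,c\varrho$, which is less than $c^2\varrho/2$ if $\varrho>0$.

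Since $\Phi_0$ is multilinear, $\Phi_0(\bar{\bm p},\bar{\bm q})$ is the expected cost after independent random rounding. If $F$ is unsatisfiable, this is at least $(1-n_c)/2$, so $\Phi>\tau$. If $F$ has exactly one satisfying assignment, the rounded point differs from the unique minimizer with probability at least $\varrho$. Then $\Phi_0(\bar{\bm p},\bar{\bm q})\ge(\varrho-n_c)/2$, so $\Phi>\tau$ unless $\varrho=0$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:core}}\label{app:core}
We assume that the weights are bounded by $G^5$ until the last subsection, where this assumption is removed for $\delta=0$.

We write $a\lesssim a'$ if $|a|\le G^{C\Delta^2}a'$ for an absolute constant $C$. The proof chains a bounded number of such estimates, and all sums and matrices have size $G^{O(1)}$. The constant $C_1$ is chosen at the end, so that every quantity $\lesssim\delta$ is as small as required. After that, $G_0$ is chosen.

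For a polynomial $f$, let $\|f\|$ be the sum of the moduli of its coefficients. All degrees below are at most $2G$. Hence, a bound on $\|f\|$ and a bound on $|f|$ over the torus are equivalent up to a factor $G^{O(1)}$, and either one bounds the Lipschitz constant. Define
\[
\pair{f}{\omega}=\sum_{z=(u,v)}f(u,v)\,(uv)^{1-P}\omega(z).
\]
We call $f$ \emph{visible} if its degree in each variable is at most $G-2$. The pairing then involves only observed coefficients, so that
\begin{equation}\label{visible}
|\pair{f}{\eta_\nu}-\pair{f}{\xi_\nu^{\bm b}}|\le\delta\|f\|\qquad\text{for all visible }f\text{ and all }\bm b.
\end{equation}

\subsection{Three Auxiliary Facts}
\begin{lem}\label{lem:cond}
Let $S$ be one of the sets $\cC_\ell$, $A_\ell^b$, or $A_\ell^b\cup\cC_\ell$, with any links of $\ell$ added or removed. If $S$ is nonempty, then
\[
G^{-C\Delta}\dist(t,S)\le|Q_S(t)|\le G^{C\Delta}\qquad\text{for }t\in\TT,
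\]
and the Lagrange polynomials of $S$ of degree $|S|-1$ have norm at most $G^{C\Delta}$.
\end{lem}
\begin{IEEEproof}
For an arc $I$ of normalized length $|I|$, consider $\big||S\cap I|-|S||I|\big|$. This discrepancy is at most $1$ for $\GG$ and for $\cC_\ell$, and at most $3/2$ for the two alternating halves of $\GG\setminus\cC_\ell$. Adding or removing a point changes it by at most $1$. It is therefore at most $4\Delta$ for $S$.

The function $g(s)=\log\max\{|t-s|,1/G\}$ has total variation $2\log(2G)$ on $\TT$. Its mean is $O(1/G)$, since $\log|t-s|$ has mean zero. Integration by parts (Koksma's inequality \cite{kuipers}) bounds the difference between $\sum_{s\in S}g(s)$ and $|S|$ times this mean by the product of discrepancy and variation. Thus, $|\sum_{s\in S}g(s)|=O(\Delta\log G)$. At most one grid point lies within $1/G$ of $t$, so
\[
|Q_S(t)|=\min\{1,G\dist(t,S)\}\prod_{s\in S}\e^{g(s)}.
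\]
This proves the two bounds, and also $|Q_S'(s)|\ge G^{-C\Delta}$ for $s\in S$. The Lagrange polynomial at $s$ is $Q_S(t)/((t-s)Q_S'(s))$, and each coefficient of $Q_S(t)/(t-s)$ has modulus at most $\|Q_S\|$.
\end{IEEEproof}

We shall use the following consequence repeatedly. Let $T$ and $U$ be disjoint sets as in Lemma~\ref{lem:cond}, and let $\rho$ be a measure on $T\cup U$ with unimodular weights on $U$. Then
\begin{equation}\label{hankel}
\big[\pair{Q_T\,t^{a+a'}}{\rho}\big]_{0\le a,a'<|U|}\quad\text{has an inverse of norm}\lesssim1.
\end{equation}
Indeed, this matrix equals $\bm V\bm D\bm V^\trans$. Here, $\bm V$ is the Vandermonde matrix of $U$, whose inverse contains the Lagrange coefficients, and $\bm D$ is diagonal with entries of modulus $|Q_T(s)|$, $s\in U$.

\begin{lem}\label{lem:count}
Let $f_1,\dots,f_n$ be polynomials of norm $\lesssim1$, and let $\omega_1,\dots,\omega_n$ be measures on a set $Y$ with weights $\lesssim1$, where $n\le G^2$. Suppose that $\bm H=[\pair{f_a}{\omega_{a'}}]$ has an inverse of norm $\lesssim1$. Then $|Y|\ge n$. If $|Y|=n$, every polynomial $f$ and every measure $\omega$ on $Y$ satisfy
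\[
\max_Y|f|\lesssim\max_a|\pair{f}{\omega_a}|,\qquad\max_Y|\omega|\lesssim\max_a|\pair{f_a}{\omega}|.
\]
\end{lem}
\begin{IEEEproof}
We have $\bm H=\bm F\bm\Omega$, where $\bm F=[f_a(z)]$ and $\bm\Omega=[(uv)^{1-P}\omega_a(z)]$ have inner dimension $|Y|$. This gives $|Y|\ge n$. If $|Y|=n$, then $\bm\Omega^{-1}=\bm H^{-1}\bm F$ and $\bm F^{-1}=\bm\Omega\bm H^{-1}$ have norm $\lesssim1$.
\end{IEEEproof}

We call the $f_a$ \emph{tests} and the $\omega_a$ \emph{probes}.

\begin{lem}\label{lem:loc}
Let $\cS\subseteq\GG^2$ contain $\supp\xi_\nu^{\bm b}$ and have visible Lagrange polynomials of norm $\lesssim1$. If $|\eta_\nu(z)|\dist(z,\cS)\lesssim\delta$ for all $z\in Z$, then every point of $\supp\xi_\nu^{\bm b}$ is at distance $\lesssim\delta$ from $Z$.
\end{lem}
\begin{IEEEproof}
Let $f$ be the Lagrange polynomial at $z_0\in\supp\xi_\nu^{\bm b}$. By \eqref{visible}, $|\pair{f}{\eta_\nu}|\ge1/2$. Assign each point of $Z$ to a nearest point of $\cS$. The points not assigned to $z_0$ contribute $\lesssim\delta$ to the pairing, because $f$ is Lipschitz and vanishes on $\cS\setminus\{z_0\}$. Hence, some $z$ assigned to $z_0$ has $1\lesssim|\eta_\nu(z)|$. The hypothesis then gives $|z-z_0|\lesssim\delta$.
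\end{IEEEproof}

\subsection{Rounding the Competitor to a State Vector}
Let $\Lambda_\ell$ be the Lagrange polynomial in the transverse variable that equals one on $\ell$ and zero on the lines parallel to $\ell$. For the $i$-th horizontal line, $\Lambda_\ell(v)=K_1^{-1}\sum_{a=0}^{K_1-1}(v/v_i)^a$. We have $\|\Lambda_\ell\|=1$. By Parseval's identity, $\sum_\ell|\Lambda_\ell|^2=1$ on the torus, where the sum runs over one family of parallel lines. Put
\[
\varphi_\ell=\Lambda_\ell^h,\qquad h=\lfloor G/(16K)\rfloor\ge G^{1/3}\Delta^2/20.
\]
Then $\varphi_\ell$ has norm at most one and degree at most $G/16$. For distinct parallel lines and $G\ge G_0$,
\begin{equation}\label{bump}
|\varphi_\ell\varphi_{\ell'}|\le2^{-h}\le1/\kappa_0\qquad\text{on }\TT^2.
\end{equation}

Write $\eta_{(\ell)}=\eta_1$ for horizontal lines and $\eta_{(\ell)}=\eta_2$ for vertical lines. For a polynomial $f(t)$ in the running variable of $\ell$, define
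\[
\hat\lambda_\ell(f)=\pair{\varphi_\ell^2f}{\eta_{(\ell)}},\qquad\lambda_\ell^b(f)=\pair{f}{\rho_\ell^b}.
\]
By \eqref{visible},
\begin{equation}\label{linematch}
|\hat\lambda_\ell(f)-\lambda_\ell^b(f)|\le\delta\|f\|\qquad\text{for }\deg f\le G-2,\ b\in\{0,1\}.
\end{equation}
At the first unobserved degree, however, the two states differ: $|\lambda_\ell^1(t^{G-1})-\lambda_\ell^0(t^{G-1})|=G$. For each line, we can therefore choose a state $b_\ell$ such that
\begin{equation}\label{jump}
D_\ell=\hat\lambda_\ell(t^{G-1})-\lambda_\ell^{1-b_\ell}(t^{G-1})\quad\text{satisfies}\quad|D_\ell|\ge G/2.
\end{equation}
From now on, $\bm b=(\bm p,\bm q)$ denotes this choice.

\subsection{The Rank Certificate}
We show that $|Z|\ge d(\bm b)$. To this end, we order the lines and guards in four groups, and give each line a set $T_\ell$ with $\Gamma_\ell\subseteq T_\ell\subseteq\cC_\ell$:
\begin{enumerate}
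\item horizontal lines in state $1$, with $T_\ell=\cC_\ell$;
\item vertical lines, where $T_\ell$ consists of $\Gamma_\ell$ and the crossings with horizontal lines in state $0$;
\item horizontal lines in state $0$, with $T_\ell=\Gamma_\ell$;
\item the guards.
\end{enumerate}
Put $U_\ell=S_\ell^{b_\ell}\setminus T_\ell$ and $\bar U_\ell=S_\ell^{1-b_\ell}\setminus T_\ell$. The sets $T_\ell,U_\ell,\bar U_\ell$ partition $\GG$ and are covered by Lemma~\ref{lem:cond}. An occupied link belongs to the set $U_\ell$ of its horizontal line if that line is in state $0$, and to that of its vertical line otherwise. Consequently,
\begin{equation}\label{partition}
d(\bm b)=\#\{\text{guards}\}+\sum_\ell|U_\ell|.
\end{equation}

For each line, we take the tests and probes
\[
\varphi_\ell\,Q_{T_\ell}(t)\,t^a\qquad\text{and}\qquad\varphi_\ell\,t^a\,\eta_{(\ell)},\qquad0\le a<|U_\ell|.
\]
For the guard at the crossing of $\ell$ and $\ell'$, we take the test $\Lambda_\ell\Lambda_{\ell'}$ and the probe $\Lambda_\ell\Lambda_{\ell'}\eta_3$. Let $\bm H$ be the resulting matrix of order $d(\bm b)$, with rows indexed by tests. All its entries are $\lesssim1$. The polynomials attached to a line have degree at most $G/2+K+2\Delta\le3G/4$ along the line and at most $G/16$ across it.

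\emph{Off-diagonal blocks.} Pair a test with a probe that belongs to a different line or guard, in the same group or a later one. There are three cases.
\begin{itemize}
\item \emph{Parallel lines.} The entry is $\lesssim2^{-h}$ by \eqref{bump}.
\item \emph{A test on $\ell$ and a probe on a perpendicular line $\ell'$.} The groups are $(1,2)$ or $(2,3)$, so the crossing lies in $T_\ell$. The product of the two polynomials is visible. It vanishes on $\ell'$ because of $Q_{T_\ell}$, and on the lines parallel to $\ell'$ because of $\varphi_{\ell'}$. The entry is $\lesssim\delta$ by \eqref{visible}.
\item \emph{A guard probe.} The product is visible and vanishes at all guards. The entry is again $\lesssim\delta$.
\end{itemize}

\emph{Diagonal blocks.} The diagonal entry of a guard has modulus at least $1-\delta$. For a line, we drop the index $\ell$. Its block represents the bilinear form $(f,g)\mapsto\hat\lambda(Q_Tfg)$ on the polynomials of degree less than $|U|$. If $|U|\le|\bar U|$, then $\deg(Q_Tfg)\le G-2$. By \eqref{linematch} and \eqref{hankel}, the block has an inverse of norm $\lesssim1$.

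Otherwise, let $r=|U|-|\bar U|$, so that $1\le r\le2\Delta$. We use the basis formed by the \emph{low} polynomials $t^a$, $0\le a<|\bar U|$, and the \emph{high} polynomials $Q_{\bar U}t^a$, $0\le a<r$. We compare $\hat\lambda$ with $\lambda^{1-b}$, whose measure is supported on $T\cup\bar U$.
\begin{itemize}
\item For two low polynomials, the degree of $Q_Tfg$ is at most $G-2$. Up to an error $\lesssim\delta$, we obtain the matrix \eqref{hankel} of $T$ and $\bar U$.
\item For a low and a high polynomial, the degree is at most $|T|+2|\bar U|+r-2=G-2$. The product is a multiple of $Q_TQ_{\bar U}$, which $\lambda^{1-b}$ annihilates. The entry is $\lesssim\delta$.
\item For two high polynomials, the product $Q_TQ_{\bar U}^2t^{a+a'}$ is monic of degree $G-r+a+a'$ and is annihilated by $\lambda^{1-b}$. Up to an error $\lesssim\delta$, the entry is zero if $a+a'<r-1$, and it is $D_\ell$ if $a+a'=r-1$.
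\end{itemize}
Up to these errors, the high block is anti-triangular of order $r\le2\Delta$. Its entries are at most $G^{O(\Delta)}$ by Lemma~\ref{lem:cond}, and its anti-diagonal entries have modulus at least $G/2$ by \eqref{jump}. By Cramer's rule, its inverse has norm $G^{O(\Delta^2)}$. The matrix $\bm K$ of the basis change has norm $\lesssim1$, and the original block $\bm H_\ell$ satisfies $\bm H_\ell^{-1}=\bm K(\bm K^\trans\bm H_\ell\bm K)^{-1}\bm K^\trans$. Thus, $\|\bm H_\ell^{-1}\|_2\lesssim1$ in this case too.

Altogether, $\bm H$ differs by $\lesssim\delta+2^{-h}$ from a block lower triangular matrix with four diagonal blocks, each of which is itself block diagonal with an inverse of norm $\lesssim1$. Therefore,
\begin{equation}\label{cert}
\|\bm H^{-1}\|_2\lesssim1.
\end{equation}
Lemma~\ref{lem:count} gives $d^\star\ge|Z|\ge d(\bm b)\ge d^\star$, which proves (a). Under the hypothesis of (b), it also follows that $\bm b=\bm b^\star$.

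\subsection{Locating the Sources on the Vertical Lines and Guards}
Since $|Z|$ equals the order of $\bm H$, both estimates of Lemma~\ref{lem:count} are available. The product of any test with $Q_\cV(v)$ is visible and vanishes on $\supp\xi_1^{\bm b}$. Hence, the measure $Q_\cV\eta_1$ pairs to $\lesssim\delta$ with every test, and its weights are $\lesssim\delta$. The same argument applies to $Q_\cU\eta_2$, $Q_\cU\eta_3$, and $Q_\cV\eta_3$. By Lemma~\ref{lem:cond}, every $z=(u,v)\in Z$ satisfies
\begin{equation}\label{snap}
|\eta_1(z)|\dist(v,\cV)+|\eta_2(z)|\dist(u,\cU)+|\eta_3(z)|\dist(z,\cU\times\cV)\lesssim\delta.
\end{equation}
For distinct parallel lines, $\varphi_\ell\varphi_{\ell'}$ vanishes on all lines of their family. Thus, \eqref{snap} shows that $\varphi_\ell\varphi_{\ell'}\eta_{(\ell)}$ has weights $\lesssim\delta$. All pairings between distinct parallel lines are therefore $\lesssim\delta$, and the term $2^{-h}$ plays no further role.

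Fix a vertical line $\ell$. Switching its state exchanges $U_\ell$ and $\bar U_\ell$ and changes nothing else in \eqref{partition}. Since $\bm b^\star$ is the unique minimizer, $|U_\ell|<|\bar U_\ell|$. Consider
\[
f=\varphi_\ell(u)\,Q_{T_\ell}(v)\,Q_{U_\ell}(v).
\]
Its pairings with the probes of $\ell$ have degree at most $|T_\ell|+2|U_\ell|-1\le G-2$ in $v$, so they are $\lesssim\delta$ by \eqref{linematch}. Its pairings with all other probes of groups 2, 3, and 4 are $\lesssim\delta$, by the three off-diagonal cases above.

The diagonal block of group 1 has an inverse of norm $\lesssim1$. Hence, there is a combination $g$ of the tests of group 1, with coefficients $\lesssim1$, such that $f-g$ annihilates the probes of group 1. The pairings of $g$ with all other probes are $\lesssim\delta$. Lemma~\ref{lem:count} now gives $|f-g|\lesssim\delta$ on $Z$.

Since $g$ is a multiple of $Q_\cU(u)$, \eqref{snap} yields $|g\eta_2|\lesssim\delta$, and therefore $|f\eta_2|\lesssim\delta$ on $Z$. If $\ell$ is a vertical line nearest to $z$, then \eqref{snap} also gives $|(1-\varphi_\ell(u))\eta_2(z)|\lesssim\delta$. It follows that $|Q_{T_\ell\cup U_\ell}(v)\,\eta_2(z)|\lesssim\delta$. By Lemma~\ref{lem:cond} and \eqref{snap},
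\[
|\eta_2(z)|\dist(z,\cS_2)\lesssim\delta,\qquad\cS_2=\bigcup_{\ell\text{ vertical}}(T_\ell\cup U_\ell)\subset\GG^2.
\]
The products of $\Lambda_\ell$ with the Lagrange polynomials of $T_\ell\cup U_\ell$ are visible Lagrange polynomials of $\cS_2$. We apply Lemma~\ref{lem:loc} to $\eta_2$ with $\cS_2$, and to $\eta_3$ with $\cU\times\cV$. Every point of
\[
\cA=\supp\xi_2^{\bm b}\cup\supp\xi_3^{\bm b}
\]
thus has a \emph{partner} in $Z$ at distance $\lesssim\delta$. The partners are distinct, because grid points are at least $4/G$ apart.

\subsection{Locating the Remaining Sources and Matching the Weights}
For a horizontal line $\ell$, let $T'_\ell$ be the set of its crossings that lie in $\cA$. Put $U'_\ell=S_\ell^{b_\ell}\setminus T'_\ell$ and $\bar U'_\ell=S_\ell^{1-b_\ell}\setminus T'_\ell$. These three sets partition $\GG$, and
\[
d^\star=|\cA|+\sum_{\ell\text{ horizontal}}|U'_\ell|.
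\]
The set $\cA$ does not depend on the states of the horizontal lines. Uniqueness of the minimizer therefore gives $|U'_\ell|<|\bar U'_\ell|$, that is,
\begin{equation}\label{strict}
|T'_\ell|+2|U'_\ell|\le G-1.
\end{equation}

We modify $\eta_1$ in three ways. First, we delete the partners of the points of $\cA$ that are not crossings; their weights are $\lesssim\delta$ by \eqref{snap}. Second, we move the other partners onto their crossings. Third, we move each remaining point of $Z$ vertically to a nearest horizontal line. By \eqref{snap}, the pairing with any visible polynomial of norm $\lesssim1$ changes by $\lesssim\delta$.

On the line $\ell$, we obtain a measure $\tilde\eta_\ell$ on $T'_\ell\cup Y_\ell$, where $Y_\ell$ is the set of image points outside $T'_\ell$. By construction,
\begin{equation}\label{budget}
\sum_\ell|Y_\ell|\le|Z|-|\cA|=\sum_\ell|U'_\ell|.
\end{equation}
Pairing with $\Lambda_\ell f(t)$ shows that $\pair{f}{\tilde\eta_\ell}-\lambda_\ell^{b_\ell}(f)\lesssim\delta\|f\|$ for $\deg f\le G-2$.

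Apply Lemma~\ref{lem:count} on $Y_\ell$ with the tests $t^a$ and the probes $Q_{T'_\ell}t^a\tilde\eta_\ell$, where $0\le a<|U'_\ell|$. Its hypothesis holds by \eqref{hankel} and \eqref{strict}. Hence, $|Y_\ell|\ge|U'_\ell|$, and \eqref{budget} forces equality on every line. By \eqref{strict}, the polynomial $Q_{U'_\ell}$ pairs to $\lesssim\delta$ with these probes. It is therefore $\lesssim\delta$ on $Y_\ell$, so every point of $Y_\ell$ is at distance $\lesssim\delta$ from $U'_\ell$. Undoing the modifications, we find
\[
|\eta_1(z)|\dist(z,\cS_1)\lesssim\delta\quad\text{for }z\in Z,\qquad\cS_1=\bigcup_{\ell\text{ horizontal}}(T'_\ell\cup U'_\ell).
\]
As before, Lemma~\ref{lem:loc} provides partners for $\supp\xi_1^{\bm b}$. All $d^\star$ points of $Z(\bm b^\star)$ now have distinct partners. This defines the bijection $\psi$.

For the last assertion of (b), we construct visible Lagrange polynomials $f_z$ of $Z(\bm b^\star)$ with norm $\lesssim1$. If $z\in A_\ell^{b_\ell}$, let $f_z$ be the product of $\Lambda_\ell$ with the Lagrange polynomial of $A_\ell^{b_\ell}\cup\cC_\ell$ at $z$. It vanishes on all other lines. If $z$ is the crossing of $\ell$ and $\ell'$, let
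\[
f_z=\Lambda_\ell\Lambda_{\ell'}-\sum_{z'}(\Lambda_\ell\Lambda_{\ell'})(z')\,f_{z'},
\]
where $z'$ runs over the points of $Z(\bm b^\star)$ that are not crossings. Now $\pair{f_z}{\omega}-\pair{f_z}{\xi}\lesssim\delta$. Moving the weights of $\omega$ back along $\psi$ changes this difference by $\lesssim\delta$. Hence, $\omega(\psi(z))-\xi(z)\lesssim\delta$.

\subsection{Exact Data with Unbounded Weights}
Let $\delta=0$, with no bound on the weights. If the implied constants are allowed to depend on the weights, every quantity that was $\lesssim\delta$ above is still exactly zero. The only step that needs a new argument is the treatment of parallel lines in the proof of \eqref{cert}, which relied on \eqref{bump}. It suffices to show that $Q_\cV\eta_1=0$ and $Q_\cU\eta_2=0$, since the entries between distinct parallel lines then vanish exactly.

Let $n_\ell=\min\{|A_\ell^0|,|A_\ell^1|\}\le(G-|\cC_\ell|)/2$. Consider the tests $\varphi_\ell Q_{\cC_\ell}t^a$ and the probes $\varphi_\ell t^a\eta_{(\ell)}$ for $0\le a<n_\ell$. All their products are visible, including those for parallel lines. Their pairing matrix can thus be computed from the true measures. It is block diagonal, and it is invertible by \eqref{hankel}. These tests are therefore linearly independent as functions on $Z$. The measures on $Z$ that they annihilate form a space of dimension at most
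\[
d^\star-\sum_\ell n_\ell\le s,\qquad s=K^2+2K\Delta\le G/16.
\]

Let $f$ have degree at most $s$ in each variable. The product of $fQ_\cV$ with any of these tests is visible and vanishes on $\supp\xi_1^{\bm b}$. Hence, $fQ_\cV\eta_1$ belongs to the space above. Any $s+1$ points have Lagrange polynomials of degree at most $s$. If $Q_\cV\eta_1$ had more than $s$ nonzero weights, the measures $fQ_\cV\eta_1$ would therefore span more than $s$ dimensions, which is impossible.

So $Q_\cV\eta_1$ has at most $s$ nonzero weights, and a suitable $f$ isolates any one of them. But $\pair{fQ_\cV}{\eta_1}=0$ by \eqref{visible}. Thus, $Q_\cV\eta_1=0$, and in the same way $Q_\cU\eta_2=0$. \hfill$\square$

\end{document}
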